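\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of compactness in the classical limit\\ for nonlocal minimal surfaces of bounded index}
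\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Florit-Simon proved that, in a closed three-manifold, $s$-minimal surfaces with bounded energy and Morse index subconverge as $s\to1$ to a smooth classical minimal surface. We give a short proof of the complete statement, including $C^{2,\alpha}$ convergence for every $\alpha<1$, sheet separation of order $\sqrt{1-s}$, convergence of the energies and the index bound.

The proof compares two estimates for a fractional energy of the Gauss map. The index makes this energy small, while concentration of curvature and collision of sheets both cost a definite amount of it. The result is a pointwise bound on curvature and separation in terms of the distance to a finite set. We also give a short, independent proof of the Weyl Laws for the nonlocal widths and for their classical limits.
\end{abstract}

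\tableofcontents

\section{Introduction and main results}

Caselli, Florit-Simon and Serra \cite{CFS} constructed infinitely many nonlocal $s$-minimal hypersurfaces, in the sense of Caffarelli--Roquejoffre--Savin \cite{CRS}, in every closed Riemannian manifold. The $\p$-th one has Morse index at most $\p$ and fractional perimeter comparable to $\p^{s/n}/(1-s)$. To obtain classical minimal surfaces from them one has to let $s\to1$. In dimension three this is achieved by the main theorem of \cite{F}, which we reprove here. Definitions are recalled in Section \ref{sec:setting}.

\begin{theorem}[\textbf{Compactness of $s$-minimal surfaces} \cite{F}]\label{main}
Let $M$ be a closed Riemannian $3$-manifold and let $s_i\to1^-$. Let $\partial E_i$ be $s_i$-minimal surfaces of class $C^2$, with Morse index at most $\p$ and $\sup_i(1-s_i)\Per_{s_i}(E_i)<\infty$. Then there are disjoint, closed, connected, smooth embedded minimal surfaces $\Sigma_1,\dots,\Sigma_m$, positive integers $n_1,\dots,n_m$ and a set $\cS$ of at most $\p$ points such that, along a subsequence:
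\begin{itemize}
\item[(i)] $\partial E_i\to\sum_k n_k[\Sigma_k]$ as varifolds.
\item[(ii)] Near each point of $\Sigma_k\setminus\cS$, the surface $\partial E_i$ eventually consists of $n_k$ ordered normal graphs over $\Sigma_k$. They are at mutual distance at least $c\sqrt{1-s_i}$, with $c>0$ independent of $i$, and converge in $C^{2,\alpha}$ for every $\alpha\in(0,1)$.
\item[(iii)] $(1-s_i)\Per_{s_i}(E_i)\to\gamma\sum_k n_k\cH^2(\Sigma_k)$, where $\gamma=2/\pi$.
\item[(iv)] $\sum_k{\rm index}(\Sigma_k)\le\p$.
\end{itemize}
\end{theorem}

We deduce it from an estimate for a single surface. Write $\nu$, $A$ and $H$ for the outer normal, second fundamental form and classical mean curvature of $\Sigma=\partial E$. The distance to the next sheet is
\[
b(x):=\inf\{|t|:\ t\ne0,\ \exp_x(t\nu(x))\in\Sigma\}.
\]

\begin{theorem}[\textbf{Pointwise estimates under an index bound}]\label{est}
Given a closed Riemannian $3$-manifold $M$, $\p\ge0$ and $\kappa>0$, there are $s_*<1$ and $C$ with the following property. Let $s\in(s_*,1)$, and let $\Sigma=\partial E$ be a $C^2$ $s$-minimal surface with index at most $\p$ and $(1-s)\Per_s(E)\le\kappa$. Then there is a set $\cS$ of at most $\p$ points such that
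\begin{equation}\label{pointwise}
|A(x)|+\frac{\sqrt{1-s}}{b(x)}+\frac{|H(x)|}{\sqrt{1-s}}\le\frac{C}{d(x,\cS)}\qquad\text{for all }x\in\Sigma\setminus\cS,
\end{equation}
where $d(x,\emptyset):=1$. Moreover,
\begin{equation}\label{area}
\cH^2(\Sigma)\le C\qquad\text{and}\qquad\cH^2(\Sigma\cap B_t(\cS))\le Ct^2\quad\text{for }0<t\le1.
\end{equation}
\end{theorem}

For classical minimal surfaces, the corresponding compactness theorem is due to Sharp \cite{Sharp}, and a curvature bound of the form \eqref{pointwise} to Chodosh--Ketover--Maximo \cite{CKM}.

The applications in \cite{F} to density and equidistribution combine Theorem \ref{main} with the asymptotics of the min-max widths $l_s(\p,M)$. These have a short proof as well.

\begin{theorem}[\textbf{Weyl Law, nonlocal and in the classical limit} \cite{F}]\label{weyl}
For each $n$ and $s\in(0,1]$ there is $\tau(n,s)\in(0,\infty)$ such that every closed Riemannian $n$-manifold satisfies
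\[
\lim_{\p\to\infty}\p^{-s/n}\,l_s(\p,M)=\tau(n,s)\vol(M)^{\frac{n-s}{n}}.
\]
\end{theorem}

\section{Overview of the article}

Put $\sg=1-s$. The only previous proof of Theorem \ref{main} known to us is the one in \cite{F}. It builds on the theory of Chan--Dipierro--Serra--Valdinoci \cite{CDSV} for stable surfaces in $\R^3$, which has recently been extended up to $\R^7$ by Dipierro--Serra--Tsiamis--Valdinoci \cite{DSTV}. The argument in \cite{F} first obtains bounds on area, separation and $C^{2,\alpha}$ norms that lose powers of $\sg$, and then improves each of them. Curvature is bounded afterwards by a blow-up, using a nonlocal Bernstein theorem and the Schoen--Simon estimates. A Schauder theory for the nonlocal mean curvature is also quoted.

None of these steps is needed here. We treat curvature and separation together, through the length
\begin{equation}\label{rho}
\rho(x):=\min\big\{1/|A(x)|,\ b(x)/\sqrt\sg\big\},
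\end{equation}
and through the scale-invariant energy of the Gauss map $\n$,
\begin{equation}\label{D}
\cD(x,r):=\sg r^{-\sg}\iint_{(\Sigma\cap B_r(x))^2}|\n(y)-\n(z)|^2K(y,z).
\end{equation}
The proof has three parts.
\begin{itemize}
\item Among any $\p+1$ small, well-separated balls, there is one on which $\cD$ is small (Proposition \ref{small}). This follows from a logarithmic cutoff. The potential term in the second variation cancels, so it never has to be computed.
\item Where $\rho\ge1$, interactions at distances beyond $\sqrt\sg$ amount to a Lipschitz force of size $\sqrt\sg$, and the remaining ones see a single sheet. Freezing coefficients once gives the $C^{2,\alpha}$ estimate and $|H|\le C\sqrt\sg$ (Proposition \ref{schauder}).
\item Consequently, $\cD$ is bounded below at the scale $\rho$ (Proposition \ref{gap}). This plays the role of the small total curvature theorem of Choi--Schoen \cite{ChS}.
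\end{itemize}
Theorem \ref{est} follows by selecting at most $\p$ points. The outside inputs are the heat kernel expansion, the Caffarelli--Silvestre extension, the Harnack inequality and basic facts on classical minimal surfaces, including Allard's regularity theorem.

Several ideas come from earlier work. The quantity $|\nu(y)-\nu(z)|^2$ appears in the Euclidean second variation formula \cite{DdPW,FFMMM}, and its smallness on stable cones as $s\to1$ is exploited in \cite{CCS}. Testing with cut-off translations goes back to \cite{SV,CSV}, and absorbing the interaction of distant test functions by a perimeter bound comes from \cite{CFS}. The scale $\sqrt\sg$, the comparison of the two mean curvatures and the use of Harnack's inequality between sheets are from \cite{CDSV}. From \cite{F} we take the regularisation of the kernel, the approximate evenness of its diagonal derivative, and the way second variations pass to the limit.

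Section \ref{sec:weyl} is independent of Section \ref{sec:comp}. For cubes it uses the Lusternik--Schnirelmann argument of Liokumovich--Marques--Neves \cite{LMN}, as do \cite{GG,F}. We then compare $M$ directly with a cube, so no Weyl Law for general Euclidean domains is required. A related rearrangement of coordinate cubes is used by De Rosa--Halavati \cite{DH} for anisotropic areas.

\section{Setting}\label{sec:setting}

\subsection{Definitions}

Let $(M^n,g)$ be closed, with distance $d$ and heat kernel $H_t$. We take $M$ to be connected, as usual. For $s\in(0,1)$ set
\[
K(x,y):=\frac{s/2}{\Gamma(1-s/2)}\int_0^\infty H_t(x,y)\frac{dt}{t^{1+s/2}},\qquad
[u]^2:=\iint_{M\times M}(u(x)-u(y))^2K(x,y),
\]
and $\Per_s(E):=[\chi_E]^2$. On $\R^n$ the same formula gives $K=\alpha_{n,s}|x-y|^{-n-s}$, where
\[
\alpha_{n,s}=\frac{s2^{s-1}\Gamma(\frac{n+s}2)}{\pi^{n/2}\Gamma(1-\frac s2)},\qquad\alpha_{3,1}=\pi^{-2}.
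\]
Let $E$ be an open set with $C^2$ boundary, and let $\psi_X^t$ be the flow of a smooth vector field $X$. The boundary $\partial E$ is \emph{$s$-minimal} if $t\mapsto\Per_s(\psi_X^tE)$ is critical at $t=0$ for every $X$. The second derivative at $t=0$ is then denoted by $\cQ(X)$. The \emph{index is at most $\p$} if, for any smooth $X_0,\dots,X_\p$, some $a\in\Sp^\p$ satisfies $\cQ(\sum a_kX_k)\ge0$.

To define the widths, let $\Omega$ be either $M$ or a Euclidean cube, the latter with the Euclidean kernel. Put
\[
\cE_\ep(u,\Omega):=\frac14\iint_{\Omega\times\Omega}(u(x)-u(y))^2K(x,y)+\frac1{4\ep^s}\int_\Omega(1-u^2)^2.
\]
As in \cite{F}, let $\mathcal F_\p$ consist of the compact symmetric sets $\mathcal A\subset H^{s/2}(\Omega)$ that have $\cH^\p(\mathcal A)<\infty$ and admit no continuous odd map to $\R^\p\setminus\{0\}$. Then
\[
c_\ep(\p,\Omega):=\inf_{\mathcal A\in\mathcal F_\p}\sup_{\mathcal A}\cE_\ep,\qquad
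l_s(\p,\Omega):=\lim_{\ep\to0}c_\ep(\p,\Omega),\qquad
l_1(\p,\Omega):=\liminf_{s\to1}\,(1-s)l_s(\p,\Omega).
\]

We fix a small $r_0=r_0(M)<1$, so that $g$ is close to the Euclidean metric in normal coordinates on balls of radius $10r_0$. We also fix a smooth nonincreasing $\zeta:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

\subsection{Fundamental properties}

The two lemmas below are essentially known \cite{CRS,CFS2,F}. We include proofs to show that the constants are uniform as $s\to1$.

\begin{lemma}[\textbf{The kernel}]\label{kernel}
Let $0<s_0\le s<1$. With constants depending on $M$ and $s_0$,
\begin{equation}\label{K1}
c\,d^{-n-s}\le K\le Cd^{-n-s},\qquad|K-\alpha_{n,s}d^{-n-s}|\le C(1+d^{2-n-s}).
\end{equation}
Each derivative of $K$ is uniformly bounded on $\{d\ge r_0\}$, and in normal coordinates on balls of radius $4r_0$,
\begin{equation}\label{K2}
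\big|\partial_x^a\partial_z^\beta[K(x,x+z)]\big|\le C_{a,\beta}|z|^{-n-s-|\beta|}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1$, $H_t$ is bounded in every $C^k$. For $t\le1$, given $k$, the heat kernel expansion \cite[Section 2.5]{BGV} with sufficiently many terms reads
\[
H_t=(4\pi t)^{-n/2}e^{-d^2/4t}\sum_{j\le J}t^ju_j+O_{C^k}(t).
\]
Here the $u_j$ are smooth and supported near the diagonal, and $u_0=1+O(d^2)$. Since $d^2(x,x+z)=G_{ij}(x,z)z^iz^j$ with $G$ smooth and positive definite,
\[
|\partial_x^a\partial_z^\beta[H_t(x,x+z)]|\le Ct^{-(n+|\beta|)/2}e^{-c|z|^2/t}+Ct.
\]
Also, $H_t$ differs from $(4\pi t)^{-n/2}e^{-d^2/4t}$ by at most $Ct^{1-n/2}e^{-cd^2/t}+Ct$. (For $n=1$ the manifold is flat and the first term is absent.) Integration against $t^{-1-s/2}dt$ gives all the upper bounds. The lower bound follows near the diagonal from the asymptotics, and elsewhere from the positivity of $H_t$ for $1\le t\le2$.
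\end{proof}

For a set $E$, define the energy density and energy measure by
\[
e(x):=\sg\int_M|\chi_E(x)-\chi_E(y)|K(x,y)\,dV_y,\qquad\mu:=e\,dV,
\]
so that $\mu(M)=\sg\Per_s(E)$.

\begin{lemma}[\textbf{Energy growth}]\label{growth}
Let $n=3$ and $s\ge\frac12$. If $\partial E$ is $s$-minimal and $\mu(M)\le\kappa$, then $\mu(B_r(x))\le C(M,\kappa)\,r^{2+\sg}$ for all $x$ and $r$.
\end{lemma}

\begin{proof}
It suffices to consider small $r$. The extension theorem (\cite{CS}; on manifolds, \cite{CFS2}) states that
\[
[u]^2=\frac{2^s\Gamma(s/2)}{\Gamma(1-s/2)}\min\Big\{\int_{M\times(0,\infty)}z^\sg|\nabla U|^2:\ U(\cdot,0)=u\Big\}.
\]
Let $U$ be the minimiser for $u=\chi_E$, so $0\le U\le1$. Let $\varrho$ be the distance to $(x,0)$, and put $\theta=\zeta(\varrho/r)$ and $I(r)=\int\theta z^\sg|\nabla U|^2$. The field $Z=\theta\varrho\nabla\varrho$ is tangent to $\{z=0\}$. Along its flow, the normalised energy of $U$ dominates the fractional perimeter of the trace, with equality at time zero. Its derivative therefore vanishes:
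\[
\int z^\sg\big[(\dv Z+\sg\theta)|\nabla U|^2-2\langle\nabla_{\nabla U}Z,\nabla U\rangle\big]=0.
\]
As $\nabla(\varrho\nabla\varrho)={\rm Id}+O(\varrho^2)$ and $\zeta'\le0$, this gives $rI'\ge(2+\sg-Cr^2)I$. Hence $\sg I(r)\le C\kappa r^{2+\sg}$ for $r\le r_0$. Using $\theta U$ as a competitor, and \eqref{K1} for pairs at distance at least $r/4$, we get
\[
\mu(B_{r/4}(x))\le\sg[\theta\chi_E]^2+Cr^{2+\sg}\le C\sg I(r)+Cr^{2+\sg}.\qedhere
\]
\end{proof}

\section{Compactness of $s$-minimal surfaces with bounded index}\label{sec:comp}

In this section $n=3$, $s\ge\frac12$, and $\Sigma=\partial E$ is a $C^2$ $s$-minimal surface with index at most $\p$ and $\mu(M)\le\kappa$. Unless indicated otherwise, constants depend only on $M$, $\p$ and $\kappa$.

\subsection{First and second variations}

For $0<\ep\le r_0$ put
\[
K_\ep:=(1-\zeta(d/\ep))K,\qquad v:=\chi_{E^c}-\chi_E,\qquad h_\ep(x):=\int_Mv(y)K_\ep(x,y)\,dV_y.
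\]
The kernels $K_\ep$ are smooth and symmetric, and satisfy \eqref{K2} uniformly in $\ep$. In particular,
\begin{equation}\label{far}
|h_\ep|\le C\ep^{-s},\qquad|\nabla h_\ep|\le C\ep^{-1-s}.
\end{equation}
For $\ep<\ell\le r_0$, polar coordinates and \eqref{K1} give
\begin{equation}\label{polar}
h_\ep(x)-h_\ell(x)=\alpha_{3,s}\int_0^\ell\big(\zeta(t/\ell)-\zeta(t/\ep)\big)\frac{m_x(t)}{t^{1+s}}\,dt+O(\ell^{2-s}),\qquad m_x(t):=\int_{\Sp^2}v(\exp_xt\omega)\,d\omega.
\end{equation}

A smooth field $X$ induces the field $\hat X=(X(x),X(y))$ on $M\times M$. Write $\cL_XF=\dv(F\hat X)$. In the variables $(x,z)=(x,y-x)$, the $z$-component of $\hat X$ vanishes at $z=0$, so $\cL_X$ preserves bounds of the form \eqref{K2}. Changing variables by the flow and differentiating under the integral, we obtain
\begin{equation}\label{flow}
\frac{d^j}{dt^j}\Per_s(\psi_X^tE)=2\int_{\psi_X^tE\times\psi_X^tE^c}\cL_X^jK,\qquad|\cL_X^jK|+|\cL_X^jK_\ep|\le C_{X,j}K.
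\end{equation}

\begin{lemma}\label{var}
As $\ep\to0$, $h_\ep\to0$ uniformly on $\Sigma$. The form $\cQ$ extends continuously to $C^1$ fields, and with $\xi=\langle X,\nu\rangle$,
\begin{gather}
\cQ(X)=\lim_{\ep\to0}\Big(2\int_\Sigma\xi\,dh_\ep(X)-4\iint_{\Sigma\times\Sigma}\xi(x)\xi(y)K_\ep(x,y)\Big),\label{Q1}\\
|\cQ(X)|\le C\iint_{\{x\text{ or }y\,\in\,{\rm spt}X\}}\|X\|^2_{C^1(B_{d(x,y)}(x))}\,|\chi_E(x)-\chi_E(y)|\,K(x,y).\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
For the smooth kernel $K_\ep$, the first variation is
\[
2\int_\Sigma h_\ep\xi=2\int_E\dv(h_\ep X).
\]
It tends to zero by \eqref{flow}, dominated convergence and $s$-minimality. Since $\Sigma$ is compact and $C^2$, we have $|m_x(t)|\le C_Et$ for $x\in\Sigma$. Thus $h_\ep$ converges uniformly on $\Sigma$ by \eqref{polar}, and the limit must be zero.

Differentiate the first variation once more along the flow. The time derivative of $h_\ep$ is $-2\int_\Sigma K_\ep(\cdot,y)\xi(y)$. After subtracting the first variation in the direction $\nabla_XX$, we find
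\begin{equation}\label{Qeps}
2\int_{E\times E^c}(\cL_X^2-\cL_{\nabla_XX})K_\ep=2\int_\Sigma\big(\xi\dv(h_\ep X)-h_\ep\langle\nabla_XX,\nu\rangle\big)-4\iint_{\Sigma\times\Sigma}\xi(x)\xi(y)K_\ep.
\end{equation}
For smooth $X$ the left side tends to $\cQ(X)$. Its integrand equals
\[
\nabla^2K_\ep(\hat X,\hat X)+2(\hat XK_\ep)\dv\hat X+K_\ep\big[(\dv\hat X)^2-{\rm tr}((\nabla\hat X)^2)-{\rm Ric}(\hat X,\hat X)\big],
\]
which involves only first derivatives of $X$. By \eqref{K2}, in normal coordinates centred at $x$, it is bounded by $C\|X\|^2_{C^1(B_{d(x,y)}(x))}K$. This gives \eqref{Q2} and the extension of $\cQ$, and \eqref{Qeps} extends to $C^1$ fields by approximation. The terms of \eqref{Qeps} containing $h_\ep$ undifferentiated tend to zero, which leaves \eqref{Q1}.
\end{proof}

By approximation and compactness of $\Sp^\p$, the index condition also holds for $C^1$ fields.

\subsection{An upper bound for the energy of the Gauss map}

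Fix smooth fields $V_1,\dots,V_J$ on $M$ such that $\sum_j\langle w,V_j\rangle V_j=w$ for every tangent vector $w$. They are obtained by multiplying local orthonormal frames by cutoff functions whose squares add up to one. The Gauss map used in \eqref{D} is
\[
\n:=(\langle\nu,V_1\rangle,\dots,\langle\nu,V_J\rangle):\Sigma\to\Sp^{J-1}.
\]
Let $N$ be a $C^1$ extension of $\nu$ to $M$, and let $\eta\ge0$ be smooth. On $\Sigma$ we have $\sum_j\langle\eta V_j,\nu\rangle\,\eta V_j=\langle\eta N,\nu\rangle\,\eta N$. The terms with $dh_\ep$ in \eqref{Q1} therefore cancel in the following difference:
\begin{equation}\label{identity}
\sum_j\cQ(\eta V_j)-\cQ(\eta N)=2I_\eta,\qquad I_\eta:=\iint_{\Sigma\times\Sigma}\eta(y)\eta(z)|\n(y)-\n(z)|^2K(y,z).
\end{equation}

\begin{proposition}[\textbf{Smallness}]\label{small}
There are $R_0$ and $C$ such that the following holds if $R\ge R_0$ and $\sg\le R^{-4}$. If the balls $B_{R^2r_k}(x_k)$, $k=0,\dots,\p$, are pairwise disjoint and $R^2r_k\le r_0$, then
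\[
\min_k\cD(x_k,r_k)\le\frac C{\log R}.
\]
\end{proposition}

\begin{proof}
Let $\eta_k=\zeta\big(\log(d(\cdot,x_k)/r_k)/\log R\big)$. It equals $1$ on $B_{r_k}(x_k)$ and vanishes outside $B_{Rr_k}(x_k)$.

\smallskip\noindent\textbf{Step 1.} We choose the ball. Put $\beta_k=(R^2r_k)^{-(3+s)/2}\int_\Sigma\eta_k$. For $k\ne l$, the supports of $\eta_k$ and $\eta_l$ are at distance at least $(R^2-R)(r_k+r_l)\ge R^2\sqrt{r_kr_l}$. Hence $\iint_{\Sigma\times\Sigma}\eta_k(y)\eta_l(z)K\le C\beta_k\beta_l$, and \eqref{Q1} gives
\[
\cQ\Big(\sum_ka_k\eta_kN\Big)\le\sum_ka_k^2\big(\cQ(\eta_kN)+C\beta_k^2\big).
\]
By the index bound, one of the brackets is nonnegative. Fix this $k$ and drop it from the notation. By \eqref{identity},
\begin{equation}\label{s1}
2I_\eta\le\sum_j\cQ(\eta V_j)+C\beta^2.
\end{equation}

\noindent\textbf{Step 2.} We absorb $\beta^2$. Since $Rr\le1/R$,
\begin{equation}\label{logcut}
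|\eta V_j|+|\nabla(\eta V_j)|\le\frac{C\chi_{B_{Rr}(x)}}{(r+d(\cdot,x))\log R}.
\end{equation}
The divergence theorem on $E$ then gives $|\int_\Sigma\eta\n|\le C(Rr)^2$. Since $|\n|=1$,
\[
\Big(\int_\Sigma\eta\Big)^2=\frac12\iint_{\Sigma\times\Sigma}\eta(y)\eta(z)|\n(y)-\n(z)|^2+\Big|\int_\Sigma\eta\n\Big|^2\le C(Rr)^{3+s}I_\eta+C(Rr)^4.
\]
As $R^\sg\le C$, it follows that $\beta^2\le CR^{-3}(I_\eta+r^\sg)$. For large $R$, \eqref{s1} becomes
\[
I_\eta\le\sum_j\cQ(\eta V_j)+r^\sg.
\]

\noindent\textbf{Step 3.} Apply \eqref{Q2} and \eqref{logcut}, treating separately the pairs at distance at most $r$ and the other pairs:
\[
\sg|\cQ(\eta V_j)|\le\frac C{\log^2R}\int_{B_{2Rr}(x)}\frac{d\mu}{(r+d(\cdot,x))^2}+C\sg\,r^{-2}(Rr)^3r^{-s}.
\]
By Lemma \ref{growth}, the ball $B_r(x)$ and each of the $O(\log R)$ dyadic annuli contribute at most $Cr^\sg$ to the integral. Therefore
\[
\cD(x,r)\le\sg r^{-\sg}I_\eta\le\frac C{\log R}+C\sg R^3\le\frac C{\log R}.\qedhere
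\]
\end{proof}

\subsection{Uniform $C^{2,\alpha}$ estimates at a regular scale}

Recall $\rho$ from \eqref{rho}. Since $\Sigma$ is compact, embedded and $C^2$, we have $\inf_\Sigma\rho>0$, so far without a uniform bound.

\begin{definition}[\textbf{Regular pair}]
A pair $(x,r)\in\Sigma\times(0,r_0]$ is \emph{regular} if $\rho\ge r$ on $\Sigma\cap B_r(x)$.
\end{definition}

In that case $(y,r/2)$ is regular for every $y\in\Sigma\cap B_{r/2}(x)$. At a regular pair we use \emph{adapted coordinates}: we replace $g$ by $r^{-2}g$ and $K$ by $r^{3+s}K$, and take normal coordinates at $x$ with $\nu(x)=(0,0,1)$. The estimates \eqref{K1}, \eqref{K2}, \eqref{far} and \eqref{polar} remain uniform, and $\cD$ is unchanged.

Let $D_t\subset\R^2$ be the disc of radius $t$ about the origin. An embedded surface with $|A|\le1$ is a graph of fixed size over each tangent plane. These graphs cannot cross, so nearby tangent planes are almost parallel. Hence there is a fixed $\delta\in(0,\frac1{10})$ such that, in adapted coordinates, every point of $\Sigma\cap B_{\delta^2}$ lies on a graph
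\[
\{(y,u(y)):y\in D_{4\delta}\}\subset\Sigma\cap B_{1/2},\qquad|Du|\le\tfrac1{10},\quad|D^2u|\le C.
\]
We call these graphs \emph{sheets}. Two sheets are equal or disjoint, and the one through $x$ is called \emph{central}.

From now on $2\sqrt\sg<\delta^2$. A sheet that meets $B_{\sqrt\sg/2}$ crosses the vertical axis at a height of absolute value less than $\sqrt\sg\le b(x)$, so it is central. In the original scale:
\begin{equation}\label{one}
(x,r)\text{ regular}\quad\Longrightarrow\quad\Sigma\cap B_{\sqrt\sg\,r/2}(x)\text{ is a disc contained in the central sheet.}
\end{equation}

\begin{proposition}[\textbf{Regularity of a sheet}]\label{schauder}
Let $(x,r)$ be regular, and let $u$ describe the central sheet in adapted coordinates. Then $\|u\|_{C^{2,\alpha}(D_\delta)}\le C_\alpha$ whenever $0<\alpha\le s$. Moreover, in the original scale, $|H(x)|\le C\sqrt\sg/r$.
\end{proposition}

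\begin{proof}
Work in adapted coordinates, and write $\bar y=(y,u(y))$ and $\ell=\sqrt\sg/4$. For $y\in D_{3\delta}$, the set $\Sigma\cap B_\ell(\bar y)$ is connected by \eqref{one}, and so lies in the graph of $u$. Thus $v(q)={\rm sgn}(q_3-u(q_1,q_2))$ on $B_\ell(\bar y)$, and we use this expression for $v$ in Step 1.

\smallskip\noindent\textbf{Step 1.} We derive a linear equation for $w=\partial_ju$, $j=1,2$. For $\ep<\ell$ let
\[
k_\ep(p,q)=(K_\ep-K_\ell)(p,q)\sqrt{|g|(p)\,|g|(q)},\qquad f_\ep(p)=\int v(q)k_\ep(p,q)\,dq=\sqrt{|g|}\,(h_\ep-h_\ell)(p).
\]
Set $T_i=(\partial_{p_i}+\partial_{q_i})k_\ep$. Integration by parts gives, at $p=\bar y$,
\[
\partial_if_\ep(p)=\int v(q)T_i(p,q)\,dq+2\int k_\ep(p,\bar y')\,(-Du(y'),1)_i\,dy'.
\]
By \eqref{K2}, $|T_i(p,p+z)|\le C|z|^{-3-s}$. Since $T_i$ is symmetric, \eqref{K2} also gives
\[
|T_i(p,p+z)-T_i(p,p-z)|=|T_i(p,p+z)-T_i(p-z,p)|\le C|z|^{-2-s}.
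\]
Moreover, $v(p+z)=-v(p-z)$ unless $z$ is within $C|z|^2$ of the tangent plane. Pairing $z$ with $-z$ therefore shows that $|\int vT_i|\le C\int_0^1t^{-s}dt=C/\sg$. By the chain rule,
\[
\partial_{y_j}[f_\ep(\bar y)]=2\int(w(y)-w(y'))\,k_\ep(\bar y,\bar y')\,dy'+O(1/\sg).
\]
By Lemma \ref{var}, $f_\ep(\bar y)$ converges uniformly to $-(\sqrt{|g|}\,h_\ell)(\bar y)$. By \eqref{far}, the gradient of this limit is at most $C\ell^{-1-s}\le C/\sg$. Test with $\phi\in C_c^\infty(D_{2\delta})$, symmetrise and let $\ep\to0$. With $k=\lim k_\ep$, we obtain
\begin{equation}\label{weak}
\Big|\sg\iint(w(y)-w(y'))(\phi(y)-\phi(y'))\,k(\bar y,\bar y')\,dy\,dy'\Big|\le C\|\phi\|_{L^1}.
\end{equation}
Cutting off $w$ outside $D_{3\delta}$ does not affect \eqref{weak}. So we regard $w$ as a compactly supported function on $\R^2$ with $|w|+|Dw|\le C$.

\smallskip\noindent\textbf{Step 2.} We freeze the kernel. Fix $y_0\in D_\delta$, let $G$ be the metric induced on the graph at $y_0$, and set
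\[
k_0(z)=\alpha_{3,s}|g|(\bar y_0)\,G(z,z)^{-\frac{3+s}2},\qquad L\phi(y)=2\sg\,{\rm p.v.}\!\int_{\R^2}(\phi(y)-\phi(y+z))k_0(z)\,dz.
\]
With $k_0(y'-y)$ in place of $k$, the expression in \eqref{weak} becomes $\int wL\phi$. We estimate the error, writing $z=y'-y$.

The region $|z|\ge\ell/4$ contributes at most $C\sg\ell^{-1-s}\|\phi\|_{L^1}\le C\|\phi\|_{L^1}$, for either kernel. For $|z|\le\ell/4$ and $y\in D_{3\delta}$, \eqref{K1} and $|D^2u|\le C$ give
\[
|k(\bar y,\bar y')-k_0(z)|\le C(|y-y_0|+|z|)|z|^{-3-s}.
\]
The translation estimate in $L^1$, applied to $|y-y_0|\phi(y)$, shows that
\[
\int(|y-y_0|+|z|)\,|\phi(y+z)-\phi(y)|\,dy\le C|z|\,\mathcal N(\phi),\qquad\mathcal N(\phi):=\int\big(|\phi|+|y-y_0||D\phi|\big).
\]
Since $w$ is Lipschitz and $\sg\int_{D_1}|z|^{-1-s}dz=2\pi$, we conclude that
\begin{equation}\label{frozen}
\Big|\int wL\phi\Big|\le C\mathcal N(\phi)\qquad\text{for all }\phi\in C_c^\infty(D_{2\delta}).
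\end{equation}

\noindent\textbf{Step 3.} We prove the H\"older estimate. The symbol of $L$ is $|B\xi|^{1+s}$ for a matrix $B$ with $|B|+|B^{-1}|\le C$, because $\sg\int_{\R^2}(1-\cos z_1)|z|^{-3-s}dz$ is comparable to $1$. Let $\psi$ be a Schwartz function whose Fourier transform is supported in an annulus. Then $\Phi=L^{-1}\psi$ is a Schwartz function, with bounds independent of $s$ and $y_0$. For $t\le1$ put $\psi_t=t^{-2}\psi(\cdot/t)$ and $\phi_t(y)=t^{s-1}\Phi((y_0-y)/t)$, so that
\[
(\psi_t*w)(y_0)=\int wL\phi_t.
\]
Take $\chi\in C_c^\infty(D_{2\delta})$ equal to $1$ on $D_{3\delta/2}$. Scaling gives $\mathcal N(\chi\phi_t)\le Ct^{1+s}$. Rapid decay gives
\[
\|L((1-\chi)\phi_t)\|_{L^1}\le C\|(1-\chi)\phi_t\|_{W^{2,1}}\le Ct^2.
\]
So \eqref{frozen} implies $|\psi_t*w|\le C_\psi t^{1+s}$ on $D_\delta$.

Apply this to a Littlewood--Paley function and to its derivatives. We get $w=w_0+\sum_{i\ge1}w_i$, where $w_0$ is bounded in $C^2$ and $|D^aw_i|\le C2^{i(a-1-s)}$ on $D_\delta$ for $a=0,1,2$. For $\alpha\le s$ and $y,y'\in D_\delta$ it follows that
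\[
|Dw(y)-Dw(y')|\le C\sum_{i\ge0}\min\{2^{-i\alpha},\,2^{i(1-\alpha)}|y-y'|\}\le C_\alpha|y-y'|^\alpha.
\]

\noindent\textbf{Step 4.} We bound $H$. The case $\alpha=\frac12$ gives $u(y)=\frac12D^2u(0)y\cdot y+O(|y|^{5/2})$. Hence $m_x(t)=-\pi t\Delta u(0)+O(t^{3/2})$ for $t\le\ell$. Let $\ep\to0$ in \eqref{polar}, multiply by $\sg$ and use \eqref{far}:
\[
|\Delta u(0)|\;\sg\int_0^\ell\zeta(t/\ell)t^{-s}dt\le C\sg\ell^{-s}+C\sg\le C\sqrt\sg.
\]
The factor multiplying $|\Delta u(0)|$ is at least $(\ell/2)^\sg\ge c$. Since the coordinates are normal at $x$ and $Du(0)=0$, we have $|\Delta u(0)|=r|H(x)|$.
\end{proof}

\subsection{A lower bound for the energy of the Gauss map}

\begin{proposition}[\textbf{Energy gap}]\label{gap}
There are $\ep_0,r_1>0$ such that the following holds for all sufficiently small $\sg$. If $(x,r)$ is regular, $r\le r_1$ and $\rho(x)\le2r$, then $\cD(x,r)\ge\ep_0$.
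\end{proposition}

\begin{proof}
In adapted coordinates, either $|A(x)|\ge\frac12$ or $b(x)\le2\sqrt\sg$.

\smallskip\noindent\textbf{Case 1.} $|A(x)|\ge\frac12$. View the restriction of $\n$ to the central sheet as a function on $D_\delta$. It is bounded in $C^{1,1/2}$ by Proposition \ref{schauder}. The derivatives of the $V_j$ contribute only $O(r)$ to $D\n$, so $|D\n(0)\omega|\ge\frac14$ for some unit vector $\omega$ if $r_1$ is small. Consequently $|\n(y+z)-\n(y)|\ge|z|/8$ whenever $|y|,|z|\le c$ and $z$ lies in a cone of fixed opening about $\omega$. Thus
\[
\cD(x,r)\ge c\,\sg\int_0^ct^{-s}dt\ge\ep_0.
\]

\noindent\textbf{Case 2.} $b(x)\le2\sqrt\sg$. There is a second sheet, the graph of $\tilde u$, with $|\tilde u(0)|=b(x)$. The open segment of the vertical axis between the two sheets misses $\Sigma$. Hence $\nu$ points upwards on the central sheet and downwards on the second one.

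Both sheets lie in $B_{1/2}$, so both have $|H|\le C\sqrt\sg$ by Proposition \ref{schauder}. Subtracting their mean curvature equations, we see that $f=|\tilde u-u|>0$ solves
\[
a^{ij}\partial_{ij}f+a^i\partial_if+a^0f=O(\sqrt\sg)\qquad\text{in }D_{4\delta},
\]
a uniformly elliptic equation with bounded coefficients. Harnack's inequality \cite[Theorems 9.20 and 9.22]{GT} gives
\[
\sup_{D_\delta}f\le C(f(0)+\sqrt\sg)\le C\sqrt\sg.
\]
If $y\in D_\delta$ and $|y'-y|\le\sqrt\sg$, the points $(y,u(y))$ and $(y',\tilde u(y'))$ are therefore within $C\sqrt\sg$ of each other. Their normals are almost opposite, so the values of $\n$ differ by at least $1$. These pairs alone give
\[
\cD(x,r)\ge c\,\sg\cdot\sg\cdot\sg^{-(3+s)/2}=c\,\sg^{\sg/2}\ge\ep_0.\qedhere
\]
\end{proof}

\subsection{Global estimates -- Proof of Theorem \ref{est}}

The next lemma converts energy into area. It holds for any $C^2$ domain, whether $s$-minimal or not.

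\begin{lemma}[\textbf{Energy in a tube}]\label{tube}
Let $F\subset\Sigma$ be a Borel set such that $(x,r)$ is regular for all $x\in F$. Let $\mathcal T=\{\exp_x(t\nu(x)):x\in F,\ |t|<\sg^{3/4}r\}$. Then
\[
\mu(\mathcal T)=(\gamma+o(1))\,r^\sg\,\cH^2(F)\qquad\text{as }\sg\to0,
\]
uniformly in $E$, $F$ and $r$.
\end{lemma}

\begin{proof}
Let $y=\exp_x(t\nu(x))$ with $x\in F$ and $0<|t|<\sg^{3/4}r$, and dilate about $x$ by $1/|t|$. By \eqref{one}, in the ball of radius $\sg^{-1/4}/2$ the surface becomes a single graph with curvature at most $\sg^{3/4}$. Hence $x$ is the unique point of $\Sigma$ nearest to $y$, and $(x,t)\mapsto y$ is injective with Jacobian $1+o(1)$. The dilated set tends locally to a half-space, so by \eqref{K1},
\[
\frac{|t|^se(y)}\sg\longrightarrow\alpha_{3,1}\int_{\{z_3>1\}}\frac{dz}{|z|^4}=\frac1\pi
\]
uniformly. Finally, $\sg\int_{|t|<\sg^{3/4}r}|t|^{-s}dt=(2+o(1))r^\sg$.
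\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Fix $R$ so large that the bound in Proposition \ref{small} is less than $\ep_0$, and then take $\sg$ small. Put $\rho_0=\min\{r_1,r_0/R^2\}$. Call $B_{R^2\rho(x)}(x)$ a \emph{bad ball} if $x\in\Sigma$ and $\rho(x)\le\rho_0$.

\smallskip\noindent\textbf{Step 1.} There are no $\p+1$ pairwise disjoint bad balls.

Start at the centre $x$ of a bad ball. Given the current point $y$, move to a point $y'\in\Sigma\cap B_{\rho(y)/2}(y)$ with $\rho(y')<\rho(y)/2$, if there is one. Since $\inf\rho>0$, this stops at some $y$ with $d(x,y)\le\rho(x)$. The pair $(y,r)$ with $r=\rho(y)/2$ is regular, so $\cD(y,r)\ge\ep_0$ by Proposition \ref{gap}. Also, $B_{R^2r}(y)$ is contained in the bad ball. The claim now follows from Proposition \ref{small}.

\smallskip\noindent\textbf{Step 2.} We prove \eqref{pointwise}. Select bad balls one at a time. Each is chosen disjoint from the earlier ones, with radius at most twice the infimum among the balls still available. By Step 1 the process stops after at most $\p$ choices. Let $\cS$ be the set of centres.

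If $\rho(x)\le\rho_0$, the bad ball at $x$ meets a selected ball, and the first one it meets has radius at most $2R^2\rho(x)$. Hence
\[
\rho(x)\ge\min\{\rho_0,\ d(x,\cS)/3R^2\}\qquad\text{for all }x\in\Sigma.
\]
Thus $(x,r)$ is regular whenever $0<r\le c\,d(x,\cS)$. Together with Proposition \ref{schauder}, this gives \eqref{pointwise}.

\smallskip\noindent\textbf{Step 3.} We prove \eqref{area}. For $t\le1$, apply Lemma \ref{tube} to $F=\Sigma\cap B_t(\cS)\setminus B_{t/2}(\cS)$ with $r=ct/2$. By Lemma \ref{growth},
\[
\cH^2(F)\le Ct^{-\sg}\mu(B_{2t}(\cS))\le Ct^2.
\]
Summing over dyadic scales gives the second bound. The first follows by also taking $F=\Sigma\setminus B_1(\cS)$ and $r=c$.
\end{proof}

\subsection{Passing to the limit -- Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\sg_i=1-s_i$, and let $\cS_i$ be given by Theorem \ref{est}. Along a subsequence, $\cS_i$ converges to a set $\cS$ of at most $\p$ points.

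\smallskip\noindent\textbf{Step 1.} Convergence away from $\cS$.

Near any point of $M\setminus\cS$, \eqref{pointwise} and \eqref{area} show that $\partial E_i$ consists of a bounded number of ordered graphs. By \eqref{one}, they are at mutual distance at least $c\sqrt{\sg_i}$. By Proposition \ref{schauder}, they are eventually bounded in $C^{2,\alpha}$ for each $\alpha<1$, and their mean curvatures tend to zero. A diagonal subsequence therefore converges, in every such space, to smooth minimal graphs. These are equal or disjoint by the strong maximum principle.

We obtain a properly embedded minimal surface $\Gamma\subset M\setminus\cS$, with locally constant multiplicity, such that
\begin{equation}\label{limit}
|A_\Gamma|\le C/d(\cdot,\cS),\qquad\cH^2(\Gamma\cap B_t(\cS))\le Ct^2.
\end{equation}

\noindent\textbf{Step 2.} The closure of $\Gamma$ is smooth and embedded.

We recall the classical argument. Let $q\in\cS\cap\overline\Gamma$. Cutting off a vector field in $B_t(q)$ changes the first variation by $O(t)$, by \eqref{limit}. So $\Gamma$, and each of its components near $q$, is stationary across $q$. By monotonicity and \eqref{limit}, every blow-up sequence at $q$ subconverges to a cone, smoothly away from the vertex. The cone is embedded by the maximum principle. Its link is a disjoint union of great circles, hence a single great circle.

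In particular $\Gamma$ is transverse to all small spheres about $q$. Near $q$ it is thus a finite union of annuli, each meeting every small sphere in one embedded circle. After rescaling, such a circle is a covering of a nearby great circle, and it has degree one because it is embedded. So each annulus has density one at $q$. A stationary integral varifold is smooth near a point of density one \cite{All}, so each annulus extends to a smooth minimal disc. Two such discs meeting only at $q$ would be tangent there and ordered, contradicting the maximum principle.

Let $\Sigma_1,\dots,\Sigma_m$ be the components of $\overline\Gamma$. Each $\Sigma_k\setminus\cS$ is connected, so it has a constant multiplicity $n_k$. This proves (ii). By \eqref{area} no area concentrates at $\cS$, and (i) follows.

\smallskip\noindent\textbf{Step 3.} For every smooth diffeomorphism $\psi$ of $M$,
\begin{equation}\label{energy}
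\sg_i\Per_{s_i}(\psi E_i)\longrightarrow\gamma\sum_kn_k\cH^2(\psi\Sigma_k).
\end{equation}

First let $\psi$ be the identity. Fix $t\in(0,1)$ and apply Lemma \ref{tube} to $F=\partial E_i\setminus B_t(\cS_i)$ with $r=ct$. A point $y\notin\mathcal T\cup B_{2t}(\cS_i)$ is at distance at least $\sg_i^{3/4}r$ from $\partial E_i$, so
\[
e(y)\le C\sg_i\,d(y,\partial E_i)^{-s_i}\le C\sg_i^{1/4}/r.
\]
The energy and the area in $B_{2t}(\cS_i)$ are at most $Ct^2$. Hence
\[
\limsup_i\big|\sg_i\Per_{s_i}(E_i)-\gamma\cH^2(\partial E_i)\big|\le Ct^2.
\]
Letting $t\to0$ and using (i) proves (iii).

The same argument applies to $\psi E_i$, with constants depending on $\psi$. Indeed, the area bounds are preserved, and so is the energy growth, by \eqref{K1}. If $(x,r)$ is regular for $E_i$, then $(\psi(x),c_\psi r)$ is regular for $\psi E_i$ for large $i$: the curvature remains $O(1/r)$, and the discs in \eqref{one} are mapped to almost flat graphs. Finally, $\cH^2(\psi\,\partial E_i)\to\sum_kn_k\cH^2(\psi\Sigma_k)$ by (i).

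\smallskip\noindent\textbf{Step 4.} The index bound.

For a smooth field $X$, let $f_i(t)=\sg_i\Per_{s_i}(\psi_X^tE_i)$. By \eqref{energy}, $f_i$ converges pointwise to $f(t)=\gamma\sum_kn_k\cH^2(\psi_X^t\Sigma_k)$. By \eqref{flow}, $|f_i'''|\le C_X$ on $[-1,1]$. Taking second differences, we get $f_i''(0)\to f''(0)$.

Suppose that (iv) fails. Extend negative directions on each $\Sigma_k$ to smooth fields supported in disjoint neighbourhoods of the $\Sigma_k$. This gives a $(\p+1)$-dimensional space on which $X\mapsto f''(0)$ is negative definite. The quadratic forms $X\mapsto f_i''(0)$ converge to it on this space, so they are negative definite for large $i$. This contradicts the index bound for $E_i$.
\end{proof}

\section{The Weyl Law}\label{sec:weyl}

Now $n$ is arbitrary, $\p\ge1$, and constants are uniform for $s\in[s_0,1)$. An inequality for $l_s$ gives one for $l_1$ after multiplying by $1-s$ and taking the lower limit.

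\subsection{Sweepouts}

We first remove the Hausdorff measure condition from the definition of the widths. Let $P$ be a finite simplicial complex with a free simplicial involution. Let $\mathsf e$ be the Euler class, with twisted integer coefficients, of the associated line bundle $\lambda$ over $P/\pm$. Odd maps $P\to\R^\p\setminus\{0\}$ are nowhere vanishing sections of $\lambda^{\oplus\p}$, whose Euler class is $\mathsf e^\p$. By obstruction theory \cite[Part III]{Ste}, the existence of such a map implies $\mathsf e^\p=0$, and the converse holds when $\dim P\le\p$.

The energy is continuous on the convex set $\mathcal K(\Omega)=\{u\in H^{s/2}(\Omega):|u|\le1\}$. A \emph{$\p$-sweepout} is a continuous odd map $f:P\to\mathcal K(\Omega)$, for some $P$ with $\mathsf e^\p\ne0$.

\begin{lemma}\label{sweep}
The value $c_\ep(\p,\Omega)$ is the infimum of $\max_P\cE_\ep\circ f$ over all $\p$-sweepouts.
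\end{lemma}

\begin{proof}
Given a sweepout, restrict it to the $\p$-skeleton, where $\mathsf e^\p$ is still nonzero. Approximate it by an odd piecewise affine map into $\mathcal K(\Omega)$. The image belongs to $\mathcal F_\p$, which proves one inequality.

Conversely, let $\mathcal A\in\mathcal F_\p$. If $0\in\mathcal A$, use the zero map on $\Sp^\p$. Otherwise let $\theta(u)=\max\{-1,\min\{u,1\}\}$. This map is odd and continuous on $H^{s/2}$, and does not increase the energy. So for $\delta>0$,
\[
\mathcal U=\{u\ne0:\cE_\ep(\theta u)<\sup\nolimits_{\mathcal A}\cE_\ep+\delta\}
\]
is an open neighbourhood of $\mathcal A$. A finite-rank orthogonal projection moves $\mathcal A$ arbitrarily little into a finite-dimensional subspace. Take a fine symmetric cubical grid there, and push the image into the $\p$-skeleton by successive radial projections. At each stage the image is compact and has finite $\cH^\p$ measure. In cells of dimension greater than $\p$, the centres can therefore be chosen outside it, and symmetrically.

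We obtain an odd map from $\mathcal A$ to a symmetric polyhedron $P\subset\mathcal U$ with $\dim P\le\p$. Then $P$ has no odd map to $\R^\p\setminus\{0\}$, so $\mathsf e^\p\ne0$ and $\theta|_P$ is the required sweepout.
\end{proof}

\subsection{The case of a cube}

Let $Q$ be the unit cube. Scaling gives $l_s(\p,tQ)=t^{n-s}l_s(\p,Q)$.

\begin{lemma}\label{cube}
For $s\in(0,1]$, the limit $\tau(n,s):=\lim_{\p\to\infty}\p^{-s/n}l_s(\p,Q)$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Existence. Divide $Q$ into $k^n$ equal cubes $Q_j$, and let $f$ be a $\mathfrak q$-sweepout of $Q$ with $\mathfrak q\ge k^n\p$. Suppose that $\max\cE_\ep\circ f<k^nc_\ep(\p,Q_1)$. Since $\cE_\ep(u,Q)\ge\sum_j\cE_\ep(u,Q_j)$, the open sets $\{\cE_\ep(f(\cdot),Q_j)<c_\ep(\p,Q_j)\}$ cover $P$. After subdivision, they contain invariant subcomplexes $P_j$ that still cover $P$. By Lemma \ref{sweep}, $\mathsf e^\p$ vanishes on each $P_j/\pm$. Hence the cup product $\mathsf e^{k^n\p}$ vanishes on $P/\pm$, a contradiction. Letting $\ep\to0$,
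\[
l_s(\mathfrak q,Q)\ge k^s\,l_s(\p,Q)\qquad\text{whenever }\mathfrak q\ge k^n\p.
\]
This passes to $s=1$. Taking $k=\lfloor(\mathfrak q/\p)^{1/n}\rfloor$ and $\mathfrak q\to\infty$ shows that the limit exists and equals $\sup_\p\p^{-s/n}l_s(\p,Q)$.

\smallskip\noindent\textbf{Step 2.} Finiteness. We use polynomial sweepouts, as in \cite{Guth,CFS}. Let $k=\lceil\p^{1/n}\rceil$. Let $\varphi$ range over the unit sphere of a $(\p+1)$-dimensional space of polynomials of degree at most $k$ in each variable, and put $u=\tanh(\varphi/\delta)$. On each coordinate line $u$ has at most $k$ intervals of monotonicity, so $\int_Q|\nabla u|\le2nk$. The double integral in $\cE_\ep(u,Q)$ is thus at most
\[
C\int_{\R^n}\frac{\min\{1,k|z|\}}{|z|^{n+s}}\,dz\le\frac{Ck^s}{1-s}.
\]
The potential term tends to zero as $\delta\to0$, uniformly in $\varphi$ by Dini's theorem. Therefore $(1-s)l_s(\p,Q)\le C\p^{s/n}$.

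\smallskip\noindent\textbf{Step 3.} Positivity. Every $1$-sweepout contains a function of zero mean. Choose one from an almost optimal sweepout and let $\ep\to0$. By compactness of $H^{s/2}\subset L^2$, a subsequence converges to a function $u$ of zero mean with $|u|=1$. The Poincar\'e inequality of \cite{BBM} states that, for functions of zero mean,
\[
\|u\|_{L^1(Q)}\le C(1-s)\iint_{Q\times Q}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}.
\]
With Fatou's lemma, it gives $(1-s)l_s(1,Q)\ge c$.
\end{proof}

\subsection{Cutting and rearranging -- Proof of Theorem \ref{weyl}}

\begin{lemma}\label{cut}
Let each of $\Omega,\Omega'$ be either $M$ or a cube, with $\vol(\Omega)<\vol(\Omega')$. For every $\delta>0$ there is $C$, independent of $\p$ and of $s\in[s_0,1)$, such that
\[
l_s(\p,\Omega)\le(1+\delta)\,l_s(\p,\Omega')+\frac C{1-s}.
\]
\end{lemma}

\begin{proof}
Split both spaces into finitely many Jordan measurable pieces, each compactly contained in an almost isometric chart. Use grids of the same small mesh in all charts. The grid cubes $Q_1,\dots,Q_J$ that meet the pieces of $\Omega$ cover $\Omega$. The open grid cubes contained in the pieces of $\Omega'$ are disjoint. If the distortion and the mesh are small enough, the latter are more numerous, because $\vol(\Omega)<\vol(\Omega')$. So there are almost isometric maps $F_j$ from the $Q_j$ onto essentially disjoint subsets of $\Omega'$.

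For $u\in\mathcal K(\Omega')$, define $Tu=u\circ F_j$ on $\Omega_j=\Omega\cap Q_j\setminus\bigcup_{i<j}Q_i$. Pairs of points lying in different $\Omega_j$ have total kernel mass at most
\[
2\sum_j\int_{\Omega\cap Q_j}\int_{\Omega\setminus Q_j}K\le C\sum_j\int_{Q_j}d(\cdot,\partial Q_j)^{-s}\le\frac C{1-s}.
\]
For pairs in the same $\Omega_j$, and for the potential term, change variables by $F_j$ and use \eqref{K1}. With small enough distortion and mesh, we get
\[
\cE_\ep(Tu,\Omega)\le(1+\delta)\cE_\ep(u,\Omega')+\frac C{1-s}.
\]
The same splitting and dominated convergence show that the odd map $T:\mathcal K(\Omega')\to\mathcal K(\Omega)$ is continuous. It therefore takes sweepouts to sweepouts, and Lemma \ref{sweep} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $t_-^n<\vol(M)<t_+^n$. Apply Lemma \ref{cut}, or its consequence for $l_1$, to the pairs $(t_-Q,M)$ and $(M,t_+Q)$. Divide by $\p^{s/n}$, let $\p\to\infty$ using Lemma \ref{cube}, and then let $\delta\to0$:
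\[
\tau(n,s)\,t_-^{n-s}\le\liminf_{\p\to\infty}\p^{-s/n}l_s(\p,M)\le\limsup_{\p\to\infty}\p^{-s/n}l_s(\p,M)\le\tau(n,s)\,t_+^{n-s}.
\]
Finally, let $t_\pm\to\vol(M)^{1/n}$.
\end{proof}

\end{document}
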